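\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{rmrk}[thrm]{Remark}
\newtheorem{conv}[thrm]{Convention}

\newcommand{\vol}{\,Vol_{\eta}}
\newcommand{\gr}{\nabla f}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{abstract}
A lower bound for the first eigenvalue of the sub-Laplacian on a compact seven dimensional quaternionic contact manifold is proved under pointwise two-sided bounds on the qc-scalar curvature and the torsion. Nothing is assumed about the $P$-function or the derivatives of the curvature, and equality characterizes the 3-Sasakian sphere. It is also shown that the Lichnerowicz type estimate of Ivanov, Petkov and Vassilev becomes false if its $P$-function hypothesis is simply deleted, already for conformal deformations arbitrarily close to the round sphere. In the conformal class of the sphere that estimate does survive with a smaller absolute constant.
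\end{abstract}

\title[The first eigenvalue without the $P$-function condition]{The first eigenvalue of the sub-Laplacian on a seven dimensional quaternionic contact manifold without the $P$-function condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper is concerned with the additional hypothesis in the seven dimensional quaternionic contact (qc) version of the theorems of Lichnerowicz \cite{Li} and Obata \cite{Ob}. We prove a sharp eigenvalue estimate in which that hypothesis is replaced by a pointwise upper curvature bound, and we show that it cannot be omitted without a replacement.

In dimensions above seven, a lower bound on a Ricci type tensor suffices for both the estimate and the rigidity statement \cite{IPV1,IPV3}. In dimension seven, Ivanov, Petkov and Vassilev \cite[Theorem 1.1]{IPV2} assume that the normalized qc-scalar curvature $S$ and the torsion $T^0$ satisfy
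\begin{equation}\label{lich}
6Sg(X,X)+10T^0(X,X)\ge k_0\,g(X,X),\qquad k_0>0.
\end{equation}
They obtain $\lambda\ge k_0/3$ for the non-zero eigenvalues of the sub-Laplacian, provided that every eigenfunction $f$ has non-negative $P$-function. This means that $-\int_MP_f(\gr)\vol\ge0$, where
\[
P_f(X)=\nabla^3f(X,e_a,e_a)+\sum_{s=1}^3\nabla^3f(I_sX,e_a,I_se_a)-4S\,df(X)+4T^0(X,\gr).
\]
They verify this condition for qc-Einstein structures of constant positive scalar curvature. Under the same two hypotheses, Mohamed and Vassilev \cite{MV} proved that equality occurs only on the sphere. Petkov \cite{Pe} avoids the $P$-function, but his curvature condition contains second derivatives of $S$ and $T^0$. Estimates for other classes of sub-Riemannian manifolds can be found in \cite{Hl,BK}.

The CR case is parallel. Greenleaf's estimate \cite{Gr} was carried to dimension three by Li and Luk \cite{LL} under a condition on derivatives of the torsion, and by Chiu \cite{Chi} under the non-negativity of the Paneitz operator.

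Our first result involves only the values of $S$ and $T^0$, that is, only the horizontal qc-Ricci tensor $Ric=6Sg+4T^0$.

\begin{thrm}\label{main}
Let $(M,g,\mathbb Q)$ be a compact qc manifold of dimension seven. Suppose that for some constants $k_0,k_1$ and all horizontal $X$
\begin{equation}\label{hyp}
6Sg(X,X)+8T^0(X,X)\ge k_0\,g(X,X),\qquad 6Sg(X,X)-2T^0(X,X)\le k_1\,g(X,X).
\end{equation}
Then every non-zero eigenvalue $\lambda$ of the sub-Laplacian satisfies
\begin{equation}\label{est}
\lambda\ge\frac13k_0-\frac13(k_1-k_0).
\end{equation}
Equality holds if and only if $k_0=k_1$, $M$ is qc-homothetic to the 3-Sasakian sphere, and $\lambda$ is its first eigenvalue.
\end{thrm}

The first inequality in \eqref{hyp} is weaker than \eqref{lich}, since $T^0$ is trace-free. In terms of \eqref{lich} we obtain the following.

\begin{cor}\label{cor}
Let $(M,g,\mathbb Q)$ be a compact seven dimensional qc manifold satisfying \eqref{lich}, and let $\lambda$ be a non-zero eigenvalue of the sub-Laplacian.
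\begin{enumerate}[a)]
\item With no further assumption, $\lambda\ge\frac13k_0-\frac25\big(6\max_MS-k_0\big)$.
\item If $6Sg+10T^0\le k_1g$, then $\lambda\ge\frac13(2k_0-k_1)$.
\item If $S$ is constant and $6Sg+18T^0\ge k_0g$, then $\lambda\ge\frac13k_0$.
\end{enumerate}
In each case equality forces $M$ to be qc-homothetic to the 3-Sasakian sphere.
\end{cor}

One would like to discard the correction term in a), that is, to prove $\lambda\ge k_0/3$ from \eqref{lich} alone. This statement is false. Let $\eta$ be the standard structure on the unit sphere $S^7\subset\mathbb H^2$, with points $q=(q_1,q_2)$, for which $S=2$, $T^0=0$ and $\lambda_1=4$.

\begin{thrm}\label{counter}
For every $0\le c<12$ there are a polynomial $\chi$ and constants $C,\delta>0$ such that, for all small $\varepsilon>0$, the qc structure $\bar\eta=\eta/(1+\varepsilon\chi(|q_1|^2))$ on $S^7$ satisfies
\[
6\bar S\bar g+c\,\bar T^0\ge(12-C\varepsilon^2)\,\bar g,\qquad \lambda_1(\bar\eta)\le4-\delta\varepsilon .
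\]
In particular, there are real analytic qc structures, arbitrarily $C^\infty$-close to the round one, which satisfy \eqref{lich} and have $\lambda_1<k_0/3$.
\end{thrm}

By \cite[Theorem 1.1]{IPV2}, these structures have an eigenfunction with negative $P$-function. Hence the non-negativity of the operator $Cf=(\nabla_{e_a}P_f)(e_a)$, proved in \cite{IPV2} for all higher dimensions, fails in dimension seven. Theorem \ref{main} gives a non-trivial bound for them, since \eqref{hyp} holds with $k_1-k_0=O(\varepsilon)$. The case $c=8$ also shows that the last term of \eqref{est} has the correct order: it cannot be replaced by $o(k_1-k_0)$.

The next question is what a lower curvature bound alone does give. We answer it qualitatively in the conformal class of the sphere. Let $\mu(c)$ be the infimum of $\lambda_1/k_0$ over all structures conformal to $\eta$ and all $k_0>0$ with $6Sg+cT^0\ge k_0g$.

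\begin{thrm}\label{threshold}
We have $\mu(c)=0$ for $0\le c<8$, and $0<\mu(c)<\frac13$ for $8<c<12$. In particular, in the conformal class of the sphere \eqref{lich} alone implies $\lambda_1\ge2^{-40}k_0/3$, whereas $Ric\ge k_0g$ implies no positive lower bound on $\lambda_1/k_0$.
\end{thrm}

Two points are not settled here. We do not know the best coefficient of $k_1-k_0$ in \eqref{est}. The estimate is void when $k_1\ge2k_0$, and we do not know whether \eqref{lich} alone bounds $\lambda_1/k_0$ from below on every compact seven dimensional qc manifold.

\begin{conv}\hfill
\begin{enumerate}[a)]
\item Manifolds are connected and have no boundary. The letters $X,X',X''$ denote horizontal vectors.
\item $e_1,\dots,e_4$ is a local orthonormal horizontal frame, and repeated vectors $e_a$ are summed.
\item $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. Sums over $s$ or $t$ run from $1$ to $3$.
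\item Symmetric horizontal 2-tensors are identified with endomorphisms by means of $g$, and $\langle B,B'\rangle=\tr(BB')$.
\end{enumerate}
\end{conv}

\section{Quaternionic contact manifolds}

We collect the known formulas that will be used, specialized to dimension seven. See \cite{Biq,D,IMV,IV} for the general theory.

\subsection{The Biquard connection}

The horizontal distribution $H$ of a seven dimensional qc manifold has rank four and is locally the kernel of $\eta=(\eta_1,\eta_2,\eta_3)$. It carries a metric $g$ and a bundle $\mathbb Q$ spanned by orthogonal complex structures with $I_iI_j=I_k$, and $d\eta_s=2\omega_s$ on $H$, where $\omega_s(X,X')=g(I_sX,X')$. As in \cite{IPV2}, the definition includes Duchemin's condition \cite{D}: there are Reeb fields $\xi_s$ with $\eta_s(\xi_t)=\delta_{st}$ and $(\xi_s\lrcorner d\eta_t+\xi_t\lrcorner d\eta_s)_{|H}=0$. They span the vertical space $V$, and $g$ is extended so that they are orthonormal and orthogonal to $H$.

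The Biquard connection $\nabla$ preserves $H$, $V$, $g$ and the identification $\xi_s\mapsto I_s$. Quantities carrying an index $s$ are components of tensors. We differentiate them at the center of a qc-normal frame, where the connection forms vanish \cite[Lemma 4.5]{IMV}.

We write $\dv X=g(\nabla_{e_a}X,e_a)$, and $\dv B=(\nabla_{e_a}B)e_a$ for an endomorphism field $B$. The horizontal gradient is $\gr$ and the sub-Laplacian is $\triangle f=-\dv\gr$. On a compact manifold $\int_M\dv X\vol=0$ for every horizontal field $X$, where $Vol_\eta=\eta_1\wedge\eta_2\wedge\eta_3\wedge\omega_1^2$.

\subsection{Torsion and curvature}

The torsion satisfies $T(X,X')=2\sum_s\omega_s(X,X')\xi_s$. The endomorphisms $T_s=T(\xi_s,\cdot)_{|H}$ are symmetric and trace-free. They are determined by the symmetric trace-free tensor $T^0$ through
\begin{equation}\label{Ts}
T_s=\tfrac14(I_sT^0-T^0I_s),\qquad \sum_sI_sT^0I_s=T^0,
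\end{equation}
see \cite[Proposition 2.3]{IV}. It follows that $\sum_sI_sT_s=-T^0$. Multiplying this by $I_i$ gives
\begin{equation}\label{Tcurl}
I_jT_k-I_kT_j=I_iT^0-T_i.
\end{equation}

Let $R$ be the curvature of $\nabla$, $24S=R(e_b,e_a,e_a,e_b)$ and $4\rho_s=R(\cdot,\cdot,e_a,I_se_a)$. Let $N_k$ be the horizontal part of $T(\xi_i,\xi_j)$. By \cite{IMV}, see \cite[Section 2]{IV},
\begin{gather}
T(\xi_i,\xi_j)=-S\xi_k+N_k,\qquad g(N_k,X)=-\rho_k(I_iX,\xi_i)=-\rho_k(I_jX,\xi_j),\label{TV}\\
R(X,X',\xi_i,\xi_j)=2\rho_k(X,X'),\qquad \rho_s(e_a,I_te_a)=-4S\delta_{st}.\label{RV}
\end{gather}
The last equality is a trace of $\rho_s(X,I_sX')=-\frac12[T^0(X,X')+T^0(I_sX,I_sX')]-Sg(X,X')$.

Put $\Theta_i(X,X',X'')=\omega_j(X,X')g(N_k,X'')-\omega_k(X,X')g(N_j,X'')$. Then \cite[Theorem 3.1]{IV} reads
\begin{align}
R(\xi_i,X,X',X'')&=g\big((\nabla_{X'}T_i)X''-(\nabla_{X''}T_i)X',X\big)\notag\\
&\qquad+\Theta_i(X,X'',X')+\Theta_i(X',X'',X)-\Theta_i(X,X',X''),\label{Rxi}\\
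18\rho_k(\xi_i,I_jX)&=3\,dS(X)-\tfrac52(\nabla_{e_a}T^0)(e_a,X)-\tfrac32(\nabla_{e_a}T^0)(I_ke_a,I_kX).\label{rho}
\end{align}
Replace $X$ by $I_kX$ in \eqref{rho}, and use \eqref{TV} and $(\nabla_{e_a}T^0)I_ke_a=I_k\dv T^0-4\dv T_k$. This gives the first of the next two formulas, and the second then follows from \eqref{Tcurl}:
\begin{equation}\label{NM}
\begin{aligned}
N_k&=I_k\big(-\tfrac16\nabla S+\tfrac29\dv T^0\big)-\tfrac13\dv T_k,\\
L_i:=I_jN_k-I_kN_j&=I_i\big(-\tfrac13\nabla S+\tfrac19\dv T^0\big)+\tfrac13\dv T_i .
\end{aligned}
\end{equation}
A contraction of \eqref{Rxi} yields
\begin{equation}\label{Rtrace}
R(\xi_i,e_a,e_a,X)=g(\dv T_i+2L_i,X).
\end{equation}

\subsection{The Ricci identities and the Bochner formula}

For a smooth function $f$ put $f_s=df(\xi_s)$ and $v=\sum_sf_s\xi_s$. Let $A=A_f$ be the symmetric trace-free part of the horizontal Hessian. The Ricci identities give
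\begin{gather}
\nabla_X\gr=AX-\tfrac14(\triangle f)X-\sum_sf_sI_sX,\label{hess}\\
\nabla^2f(\xi_k,\xi_j)-\nabla^2f(\xi_j,\xi_k)=df(T(\xi_j,\xi_k)),\label{ric1}\\
\nabla^3f(X,X',\xi_j)-\nabla^3f(X',X,\xi_j)=-R(X,X',\xi_j,v)-2\sum_s\omega_s(X,X')\nabla^2f(\xi_s,\xi_j),\label{ric2}
\end{gather}
and
\begin{multline}\label{ric3}
\nabla^3f(\xi_i,X,X')=\nabla^3f(X,X',\xi_i)-\nabla^2f(T_iX,X')-\nabla^2f(X,T_iX')\\
-df((\nabla_XT_i)X')-R(\xi_i,X,X',\gr).
\end{multline}
If $M$ is compact and $\triangle f=\lambda f$, the integrated Bochner formula is
\begin{equation}\label{boch}
\int_M\Big[|A|^2-12|v|^2+\big(6S-\tfrac34\lambda\big)|\gr|^2+2T^0(\gr,\gr)\Big]\vol=0.
\end{equation}
This is the difference of the first two integral identities of \cite[Section 4]{IPV2}. It holds with no assumption on the $P$-function.

\section{The vertical gradient of an eigenfunction}

In this section $M$ is compact and $\triangle f=\lambda f$. To use \eqref{boch} we need an upper bound for $\int_M|v|^2\vol$. Following the idea of \cite{LL,Pe}, we seek it by differentiating $v$. Define horizontal fields $Y_s$, $Z$, $W_s$ by
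\[
g(Y_s,X)=\nabla^2f(X,\xi_s),\qquad Z=-\sum_sI_sY_s,\qquad W_s=Y_s-\tfrac13I_sZ.
\]
Then $\sum_sI_sW_s=0$ and $|Y|^2=\frac13|Z|^2+|W|^2$, where $|Y|^2=\sum_s|Y_s|^2$ and $|W|^2=\sum_s|W_s|^2$.

\subsection{Two divergence formulas}

The first formula below is essentially Petkov's vertical Bochner formula \cite[Section 4]{Pe}. A computation related to the second appears, for qc-Einstein structures, in \cite[Section 3]{IPV2}.

\begin{lemma}\label{l:div}
We have
\begin{align}
\dv Y_i&=-\lambda f_i+2\dv(T_i\gr)+2g(L_i,\gr),\label{divY}\\
\dv(Y_i-I_iZ)&=4Sf_i+4g(N_i,\gr).\label{divZ}
\end{align}
\end{lemma}

\begin{proof}
The trace of \eqref{ric3}, together with \eqref{Rtrace}, is
\[
-\lambda f_i=\dv Y_i-2\langle T_i,A\rangle-2g(\dv T_i+L_i,\gr).
\]
Since $\dv(T_i\gr)=\langle T_i,A\rangle+g(\dv T_i,\gr)$, this is \eqref{divY}.

Next, $Y_i-I_iZ=I_kY_j-I_jY_k$. By \eqref{ric2} and \eqref{RV},
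\[
\dv(I_kY_j)=-\nabla^3f(e_a,I_ke_a,\xi_j)=\tfrac12R(e_a,I_ke_a,\xi_j,v)+4\nabla^2f(\xi_k,\xi_j)=4Sf_i+4\nabla^2f(\xi_k,\xi_j).
\]
In the same way $\dv(I_jY_k)=-4Sf_i+4\nabla^2f(\xi_j,\xi_k)$. By \eqref{ric1} and \eqref{TV} the difference is $8Sf_i+4(-Sf_i+g(N_i,\gr))$.
\end{proof}

\subsection{An integral identity without derivatives of the curvature}

We now move all derivatives from $S$ and $T^0$ onto $f$. The torsion will then appear only through
\[
\alpha=T^0(Z,\gr),\qquad \beta=\sum_sT^0(W_s,I_s\gr),\qquad \gamma=\sum_sf_s\langle T_s,A\rangle .
\]

\begin{prop}\label{p:key}
The following identities hold:
\begin{gather}
\int_M\big[g(Z,\gr)+4|v|^2\big]\vol=0,\label{Zv}\\
\int_M\Big[|Z|^2+\tfrac34|W|^2-\big(\tfrac32\lambda+5S\big)|v|^2-\tfrac12Sg(Z,\gr)-\tfrac{14}9\alpha+\tfrac{11}{12}\beta-\tfrac43\gamma\Big]\vol=0.\label{key}
\end{gather}
\end{prop}

\begin{proof}
We omit the volume form. From \eqref{Ts} we have
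\begin{equation}\label{alg}
\sum_sT^0(Y_s,I_s\gr)=\beta-\tfrac13\alpha,\qquad \sum_sg(T_s\gr,Y_s)=\tfrac13\alpha-\tfrac14\beta,\qquad \tr(T^0I_sA)=-2\langle T_s,A\rangle.
\end{equation}
Let $E=\sum_sf_sI_s\gr$, so that $\nabla_XE=\sum_s\big[g(Y_s,X)I_s\gr+f_sI_s\nabla_X\gr\big]$. By \eqref{hess}, \eqref{alg} and $\tr(T^0I_s)=\tr(T^0I_sI_t)=0$,
\[
\dv E=g(Z,\gr)+4|v|^2,\qquad T^0(e_a,\nabla_{e_a}E)=\beta-\tfrac13\alpha-2\gamma .
\]
The first equality gives \eqref{Zv}. Integration by parts also gives
\begin{align*}
D_1&:=\int_MdS(E)=-\int_MS\big[g(Z,\gr)+4|v|^2\big],\\
D_2&:=\int_Mg(\dv T^0,E)=\int_M\big[\tfrac13\alpha-\beta+2\gamma\big],\\
D_3&:=\int_M\sum_sf_s\,g(\dv T_s,\gr)=\int_M\big[-\tfrac13\alpha+\tfrac14\beta-\gamma\big].
\end{align*}
By \eqref{NM},
\[
\int_M\sum_sf_s\,g(L_s,\gr)=\tfrac13D_1-\tfrac19D_2+\tfrac13D_3,\qquad
\int_M\sum_sf_s\,g(N_s,\gr)=\tfrac16D_1-\tfrac29D_2-\tfrac13D_3 .
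\]
Multiply \eqref{divY} by $-f_i$, sum over $i$ and integrate. Using \eqref{alg} we find
\begin{equation}\label{C1}
\begin{aligned}
\int_M|Y|^2&=\int_M\big[\lambda|v|^2+\tfrac23\alpha-\tfrac12\beta\big]-\tfrac23D_1+\tfrac29D_2-\tfrac23D_3\\
&=\int_M\Big[\big(\lambda+\tfrac83S\big)|v|^2+\tfrac23Sg(Z,\gr)+\tfrac{26}{27}\alpha-\tfrac89\beta+\tfrac{10}9\gamma\Big].
\end{aligned}
\end{equation}
Multiply \eqref{divZ} by $f_i$, sum and integrate. Since $\sum_sg(Y_s,I_sZ)=|Z|^2$, we find
\begin{equation}\label{C2}
\begin{aligned}
\int_M\big[|Z|^2-|Y|^2\big]&=\int_M4S|v|^2+\tfrac23D_1-\tfrac89D_2-\tfrac43D_3\\
&=\int_M\Big[\tfrac43S|v|^2-\tfrac23Sg(Z,\gr)+\tfrac4{27}\alpha+\tfrac59\beta-\tfrac49\gamma\Big].
\end{aligned}
\end{equation}
Finally $|Z|^2+\frac34|W|^2=\frac32|Y|^2+\frac34(|Z|^2-|Y|^2)$, so \eqref{key} is $\frac32$ times \eqref{C1} plus $\frac34$ times \eqref{C2}.
\end{proof}

\subsection{The torsion terms}

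Let $-\tau\le0$ be the least eigenvalue of $T^0$ at a point. As $T^0$ is trace-free, its eigenvalues lie in $[-\tau,3\tau]$, and the largest is at least $\tau/3$.

\begin{lemma}\label{l:alg}
At every point,
\[
|\gamma|\le\sqrt2\,\tau|v||A|,\qquad \beta^2\le|W|^2\big(12\tau^2|\gr|^2-\tfrac43|T^0\gr|^2\big).
\]
\end{lemma}

\begin{proof}
Write $T^0+\tau\,\mathrm{Id}=\sum_{b=1}^4c_b\Pi_b$, where the $\Pi_b$ are mutually orthogonal rank one projections, $c_b\ge0$ and $\sum c_b=4\tau$. Then $|T^0|^2=\sum c_b^2-4\tau^2\le12\tau^2$.

For $I=\sum_sf_sI_s$ we have $|I\Pi_b-\Pi_bI|=\sqrt2|v|$. Hence $\sum_sf_sT_s=\frac14\sum_bc_b(I\Pi_b-\Pi_bI)$ has norm at most $\sqrt2\,\tau|v|$, which proves the first bound.

The orthogonal projection of a triple $(X_s)$ onto the subspace $\sum_sI_sX_s=0$ has squared norm $\sum_s|X_s|^2-\frac13|\sum_sI_sX_s|^2$. For $X_s=T^0I_s\gr$ we have $\sum_sI_sX_s=T^0\gr$ by \eqref{Ts}. Since $\gr,I_1\gr,I_2\gr,I_3\gr$ are orthogonal and of equal length, $\sum_s|X_s|^2=|T^0|^2|\gr|^2-|T^0\gr|^2$. The triple $(W_s)$ lies in the subspace, so the Cauchy--Schwarz inequality gives the second bound.
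\end{proof}

\section{The Lichnerowicz type result}

We prove Theorem \ref{main}. The assumptions \eqref{hyp} say that
\begin{equation}\label{d01}
d_0:=S-\tfrac16k_0\ge\tfrac43\tau,\qquad d_1:=\tfrac16k_1-S\ge\tfrac13\tau .
\end{equation}
Let $f$ be an eigenfunction with eigenvalue $\lambda>0$, and suppose that
\[
\sigma:=\tfrac13(2k_0-k_1)-\lambda\ge0 .
\]
We must show that $\sigma=0$ and that $M$ is the sphere. Set $r=\frac1{12}(2k_0+k_1)$. Since $r-2(d_0+d_1)=\frac14(2k_0-k_1)>0$,
\begin{equation}\label{r}
r>2d_0+\tfrac23\tau\ge\tfrac{10}3\tau\ge0 .
\end{equation}

Add to \eqref{key} the identity \eqref{boch} multiplied by $r/3$ and the identity \eqref{Zv} multiplied by $2r+k_0/12$. The coefficients of $|v|^2$, $|\gr|^2$ and $g(Z,\gr)$ in the sum are, respectively,
\begin{gather*}
4r+\tfrac13k_0-\tfrac32\lambda-5S=5d_1+\tfrac32\sigma,\qquad
\tfrac r3\big(6S-\tfrac34\lambda\big)=r^2+2rd_0+\tfrac14r\sigma,\\
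2r+\tfrac1{12}k_0-\tfrac12S=2r-\tfrac12d_0 .
\end{gather*}
Therefore
\begin{equation}\label{sum}
0=\int_M\Big[F_1+F_2+\sigma\big(\tfrac32|v|^2+\tfrac14r|\gr|^2\big)\Big]\vol,
\end{equation}
where
\begin{align*}
F_1&=\tfrac r3|A|^2-\tfrac43\gamma+5d_1|v|^2,\\
F_2&=|Z|^2+2g\big(Z,(r-\tfrac14d_0-\tfrac79T^0)\gr\big)+\tfrac34|W|^2+\tfrac{11}{12}\beta+(r^2+2rd_0)|\gr|^2+\tfrac23r\,T^0(\gr,\gr).
\end{align*}

By Lemma \ref{l:alg}, minimization in $|A|$, \eqref{r} and \eqref{d01},
\begin{equation}\label{F1}
F_1\ge\Big(5d_1-\frac{8\tau^2}{3r}\Big)|v|^2\ge\big(5d_1-\tfrac45\tau\big)|v|^2\ge2d_1|v|^2 .
\end{equation}
Minimizing in $Z$ and $|W|$ and using Lemma \ref{l:alg} again, we get $F_2\ge g(Q(T^0)\gr,\gr)$ for the polynomial
\begin{align*}
Q(t)&=r^2+2rd_0+\tfrac23rt-\big(r-\tfrac14d_0-\tfrac79t\big)^2-\tfrac{121}{432}\big(12\tau^2-\tfrac43t^2\big)\\
&=r\big(\tfrac52d_0+\tfrac{20}9t\big)-\tfrac1{16}d_0^2-\tfrac7{18}d_0t-\tfrac{25}{108}t^2-\tfrac{121}{36}\tau^2 .
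\end{align*}
For $t\le3\tau\le\frac94d_0$ we have $Q'(t)\ge(\frac{40}9-\frac7{18}-\frac{25}{24})d_0\ge0$. So $Q\ge Q(-\tau)$ on the spectrum of $T^0$. Since $\frac52d_0-\frac{20}9\tau\ge0$, we may insert \eqref{r} and then $\tau\le\frac34d_0$ to obtain
\[
Q(-\tau)\ge\tfrac{79}{16}d_0^2-\tfrac{43}{18}d_0\tau-\tfrac{137}{27}\tau^2\ge\big(\tfrac{79}{16}-\tfrac{43}{24}-\tfrac{137}{48}\big)d_0^2=\tfrac7{24}d_0^2 .
\]
Together with \eqref{sum} and \eqref{F1}, this gives
\begin{equation}\label{final}
0\ge\int_M\Big[\big(2d_1+\tfrac32\sigma\big)|v|^2+\big(\tfrac7{24}d_0^2+\tfrac14r\sigma\big)|\gr|^2\Big]\vol .
\end{equation}
As $f$ is not constant, $\sigma=0$. This proves \eqref{est}.

It remains to examine the case $\sigma=0$. By \eqref{final}, $d_1v=0$ and $d_0\gr=0$ everywhere. If $v\equiv0$, then \eqref{boch} and $6S-2\tau\ge k_0$ would give $\frac34\lambda\ge k_0$, contradicting $0<\lambda\le k_0/3$. So the open set $\{v\ne0\}$ is not empty, and by \eqref{hess} the field $\gr$ cannot vanish identically on it. Hence $d_0=d_1=0$ at some point.

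The sum $d_0+d_1=(k_1-k_0)/6$ is constant. Thus $k_0=k_1$, and \eqref{d01} yields $S\equiv k_0/6$, $T^0\equiv0$ and $\lambda=2S$. After a homothety, $M$ is qc-Einstein with $S=2$ and has the eigenvalue $4$. By \cite[Corollary 1.2]{IPV2}, the only such compact seven dimensional manifold is the unit 3-Sasakian sphere. Conversely, on that sphere \eqref{hyp} holds with $k_0=k_1=12$, and $\lambda_1=4$. The proof of Theorem \ref{main} is complete.

\section{Proof of Corollary \ref{cor}}

Condition \eqref{lich} means $6S-10\tau\ge k_0$, which implies the first inequality in \eqref{hyp}.

For a), put $\kappa=6\max_MS-k_0$. Then $6S+2\tau\le6S+\frac15(6S-k_0)\le k_0+\frac65\kappa$. Apply Theorem \ref{main} with $k_1=k_0+\frac65\kappa$.

For b), the largest eigenvalue of $T^0$ is at least $\tau/3$, so $6S+2\tau\le6S+\frac{10}3\tau\le k_1$ and \eqref{hyp} holds.

For c), we have $\tau\le\kappa/18$ with $\kappa=6S-k_0$ constant. So \eqref{hyp} holds with the constants $k_0'=6S-\frac49\kappa$ and $k_1'=6S+\frac19\kappa$, for which $2k_0'-k_1'=k_0$.

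In each case the equality statement is that of Theorem \ref{main}.

\section{Conformal deformations of the sphere}

\subsection{The curvature of a conformal structure}

Let $\psi>0$ and $\bar\eta=\eta/\psi$. Then $\bar g=g/\psi$ on $H$ and $Vol_{\bar\eta}=\psi^{-5}Vol_\eta$. The transformation laws \cite[Section 3]{IMV1}, written with $\psi=2h$ and with our sign of $\triangle$, are
\[
\bar T^0(X,X')=T^0(X,X')+\psi^{-1}A_\psi(X,X'),\qquad \bar S=\psi S-\tfrac12\triangle\psi-\tfrac32\psi^{-1}|\nabla\psi|^2 .
\]
Fix $0\le c\le12$. Let $K[\psi]$ be the endomorphism of $H$ that represents $6\bar S\bar g+c\bar T^0$ with respect to $\bar g$. If $\mathcal H\psi$ is the symmetric part of the horizontal Hessian, then
\begin{equation}\label{K}
K[\psi]=\psi K[1]+c\,\mathcal H\psi+\Big[\big(3-\tfrac c4\big)\tr\mathcal H\psi-9\psi^{-1}|\nabla\psi|^2\Big]\mathrm{Id}.
\end{equation}
The first eigenvalue of $\bar\eta$ is
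\begin{equation}\label{ray}
\lambda_1(\bar\eta)=\inf_{f\ne\mathrm{const}}\frac{\int\psi^{-4}|\gr|^2\vol}{\min_{a\in\mathbb R}\int\psi^{-5}(f-a)^2\vol}.
\end{equation}

From now on $\eta$ is the standard structure of $S^7$. Thus $H_q=(q\mathbb H)^\perp$, $g$ is the round metric and $K[1]=12\,\mathrm{Id}$. Let $y=(y_1,\dots,y_4)$ be the real coordinates of $q_1$, with $y_1=\operatorname{Re}q_1$. The map $y$ pushes $Vol_\eta$ forward to a constant multiple of $(1-|y|^2)\,dy$ on the unit ball.

Linear functions satisfy $\mathcal Hy_a=-y_a\,\mathrm{Id}$. The projection of $(u,0)$ onto $q\mathbb H$ has length $|y||u|$, so $g(\nabla y_a,\nabla y_b)=(1-|y|^2)\delta_{ab}$. Hence, for $\psi=\psi(y)$ and $|y|<1$, the matrix of $K[\psi]$ in the orthonormal frame $\nabla y_a/\sqrt{1-|y|^2}$ is
\begin{equation}\label{Ky}
12(\psi-y\cdot D\psi)\,\mathrm{Id}+(1-|y|^2)\Big\{cD^2\psi+\Big[\big(3-\tfrac c4\big)\tr D^2\psi-9\psi^{-1}|D\psi|^2\Big]\mathrm{Id}\Big\},
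\end{equation}
where $D$ is the Euclidean derivative in $y$.

\subsection{Proof of Theorem \ref{counter}}

Let $x=|y|^2$ and $\psi=1+\varepsilon\chi(x)$, where $\chi$ is a polynomial with $\chi''\le0$ on $[0,1]$. The Euclidean Hessian of $\chi(|y|^2)$ is $2\chi'\,\mathrm{Id}+4\chi''y\otimes y$, and its least eigenvalue is $2\chi'+4x\chi''$. So \eqref{Ky} and continuity give, on all of $S^7$,
\begin{equation}\label{Klin}
K[\psi]\ge\big(12+12\varepsilon\,\mathcal L\chi-C\varepsilon^2\big)\mathrm{Id},\qquad
\mathcal L\chi=\chi-2x\chi'+(1-x)(2\chi'+\nu x\chi''),
\end{equation}
where $\nu=1+c/4\in[1,4)$.

Test \eqref{ray} with $f=y_1$, whose weighted mean vanishes by symmetry. The variable $x$ has density proportional to $x(1-x)$. Therefore
\begin{equation}\label{J}
\lambda_1(\bar\eta)\le4\,\frac{\int_0^1\psi^{-4}x(1-x)^2\,dx}{\int_0^1\psi^{-5}x^2(1-x)\,dx}=4+48\varepsilon J(\chi)+O(\varepsilon^2),
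\end{equation}
where $J(\chi)=\int_0^1\chi(x)(9x-4)\,x(1-x)\,dx$. It suffices to find a concave polynomial with $\mathcal L\chi\ge0$ and $J(\chi)<0$.

Define positive numbers $b_n$ and polynomials $\chi_N$ by
\[
b_1=\frac12,\qquad b_{n+1}=\frac{4n-1+\nu n(n-1)}{(n+1)(2+\nu n)}\,b_n,\qquad \chi_N=1-\sum_{n=1}^Nb_nx^n .
\]
Then $\chi_N''\le0$. We have
\[
\mathcal Lx^n=n\big(2+\nu(n-1)\big)x^{n-1}-\big(4n-1+\nu n(n-1)\big)x^n,
\]
so the sum telescopes:
\[
\mathcal L\chi_N=\big(4N-1+\nu N(N-1)\big)b_Nx^N\ge0 .
\]

To find the sign of $J$, compare with $\sqrt{1-x}=1-\sum_{n\ge1}b_n^*x^n$, where $b_1^*=\frac12$ and $b_{n+1}^*/b_n^*=(2n-1)/(2n+2)$. Since
\[
\frac{b_{n+1}}{b_n}-\frac{b_{n+1}^*}{b_n^*}=\frac{(4-\nu)n}{2(n+1)(2+\nu n)}>0,
\]
we have $b_n>b_n^*$ for all $n\ge2$. Moreover, with $B$ the Beta function,
\[
J(x^n)=\frac{5n+2}{(n+2)(n+3)(n+4)}>0,\qquad J\big(\sqrt{1-x}\big)=9B\big(3,\tfrac52\big)-4B\big(2,\tfrac52\big)=0 .
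\]
The series for $\sqrt{1-x}$ converges uniformly on $[0,1]$. Hence, as $N\to\infty$,
\[
J(\chi_N)\le J\Big(1-\sum_{n=1}^Nb_n^*x^n\Big)-(b_2-b_2^*)J(x^2)\longrightarrow-(b_2-b_2^*)J(x^2)<0 .
\]
For large $N$, the choice $\chi=\chi_N$ in \eqref{Klin} and \eqref{J} proves Theorem \ref{counter}.

\begin{rmrk}
For $c=10$ one can take $N=6$, that is,
\[
\chi=1-\tfrac12x-\tfrac3{22}x^2-\tfrac7{99}x^3-\tfrac{112}{2475}x^4-\tfrac{133}{4125}x^5-\tfrac{11837}{482625}x^6,
\]
for which $J(\chi)\approx-1.4\cdot10^{-4}$.
\end{rmrk}

\subsection{Proof of Theorem \ref{threshold}}

The bound $\mu(c)<\frac13$ follows from Theorem \ref{counter}. The other two statements come from one family of comparison functions. The method is modeled on the Harnack inequalities for Riemannian conformal metrics whose Schouten tensor lies in a cone \cite{GV,TW}. See \cite{LMQZ} for the relation between such cones and the $p$-Laplacian.

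For $p,q\in S^7$ let $w_p(q)=|1-\bar p_1q_1-\bar p_2q_2|^2$. For $p_\pm=(\pm1,0)$ write $w_\pm=w_{p_\pm}=1\mp2y_1+|y|^2$.

\begin{lemma}\label{l:bar}
Let $c\ne8$, $\kappa=(c-8)/(c+4)$ and $\Phi=(w_+^\kappa+w_-^\kappa)^{1/\kappa}$. At every point of $S^7\setminus\{p_+,p_-\}$, the least eigenvalue of $K[\Phi]$ is zero.
\end{lemma}

\begin{proof}
We have $w_\pm-y\cdot Dw_\pm=1-|y|^2$, $D^2w_\pm=2\,\mathrm{Id}$ and $|Dw_\pm|^2=4w_\pm$. So \eqref{Ky} gives $K[w_\pm]=0$.

Use $\eta/w_-$ as the background structure in \eqref{K}, and call the resulting operator $K'$. Thus $K'[\phi]=K[w_-\phi]$. Then $K'[1]=0$ and $K'[w]=0$ for $w=w_+/w_-$. For a positive function $F$, the chain rule gives
\[
K'[F(w)]=\Big[9\Big(\frac{F'}w-\frac{F'^2}F\Big)+\big(3-\tfrac c4\big)F''\Big]|\nabla w|^2\,\mathrm{Id}+cF''\,dw\otimes\nabla w,
\]
with gradients and norms taken in the new background. For $F=(1+w^\kappa)^{1/\kappa}$ we have
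\[
\frac{F'}w-\frac{F'^2}F=\frac{F'}{w(1+w^\kappa)}=-\frac{F''}{1-\kappa}>0,\qquad \frac9{1-\kappa}=3+\frac{3c}4 .
\]
Hence $K[\Phi]=K'[F(w)]=-cF''\big(|\nabla w|^2\,\mathrm{Id}-dw\otimes\nabla w\big)$, which is non-negative and singular.
\end{proof}

\emph{The case $0\le c<8$.} Here $\kappa<0$, so $\Phi\le\min(w_+,w_-)$. Near $p_\pm$ we have $\Phi=w_\pm\big(1+(w_\pm/w_\mp)^{|\kappa|}\big)^{1/\kappa}$, so $\Phi$ extends to a $C^2$ function on $S^7$. Let $\psi=\Phi+\varepsilon$. By \eqref{K} and Lemma \ref{l:bar},
\[
K[\psi]\ge K[\Phi]+12\varepsilon\,\mathrm{Id}\ge12\varepsilon\,\mathrm{Id}
\]
away from $p_\pm$. By continuity, $K[\psi]\ge12\varepsilon\,\mathrm{Id}$ everywhere.

In \eqref{ray} take a fixed smooth odd function $f=f(y_1)$ equal to $1$ for $y_1\ge\frac12$. Its weighted mean is zero. The numerator is bounded as $\varepsilon\to0$, since $\Phi$ is bounded away from zero on $\{|y_1|\le\frac12\}$. The set $\{w_+\le\varepsilon\}$ has volume at least $C^{-1}\varepsilon^{5/2}$, and on it $\psi\le2\varepsilon$. So the denominator is at least $C^{-1}\varepsilon^{-5/2}$, and the quotient is $O(\varepsilon^{5/2})$.

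A sufficiently close smooth $C^2$-approximation of $\psi$ therefore has $K\ge6\varepsilon\,\mathrm{Id}$ and $\lambda_1=O(\varepsilon^{5/2})$. Thus $\mu(c)=0$.

\emph{The case $8<c<12$.} Here $0<\kappa<1$. Suppose that $K[\psi]\ge k_0\,\mathrm{Id}$ with $k_0>0$.

We first normalize $\psi$. The group $Sp(2,1)$ acts doubly transitively on $S^7$ by conformal qc automorphisms. If $\varphi^*g=\ell\,g$ on $H$ for such a map $\varphi$, then $w_{\varphi(p)}(\varphi(q))=\ell(p)\ell(q)w_p(q)$. Pulling back $\bar\eta$ replaces $\psi$ by $(\psi\circ\varphi)/\ell$. This preserves $k_0$ and $\lambda_1$, and it replaces
\[
G(p,q)=\frac{w_p(q)}{\psi(p)\psi(q)}
\]
by $G(\varphi(p),\varphi(q))$. We may therefore assume that $G$ attains its maximum at $(p_+,p_-)$. The dilations fixing $p_\pm$ have $\ell(p_\pm)=e^{\mp2t}$, $t\in\mathbb R$, so we may also assume $\psi(p_+)=\psi(p_-)=m$.

The inequalities $G(p_\pm,q)\le4/m^2$ and $w_++w_-=2+2|y|^2$ give
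\begin{equation}\label{low}
\psi\ge\tfrac m4\max(w_+,w_-)\ge\tfrac m4 .
\end{equation}

The function $\Phi$ is continuous and positive on $S^7$, with $\Phi(p_\pm)=4$. Suppose that $\psi/\Phi$ attained its maximum $\theta$ at a point other than $p_\pm$. At that point $\psi=\theta\Phi$, $\nabla\psi=\theta\nabla\Phi$ and $\mathcal H\psi\le\theta\mathcal H\Phi$. Since $c\le12$, \eqref{K} would give $K[\psi]\le\theta K[\Phi]$ there, contradicting Lemma \ref{l:bar} and $k_0>0$. Hence
\begin{equation}\label{up}
\psi\le\tfrac m4\Phi\le\tfrac m4\,2^{1/\kappa-1}(w_++w_-)\le2^{1/\kappa-1}m .
\end{equation}

By \eqref{low} and \eqref{up}, $\max\psi\le2^{1+1/\kappa}\min\psi$. At a maximum point of $\psi$, \eqref{K} gives $k_0\le12\max\psi$. Comparing \eqref{ray} with the Rayleigh quotient of the round sphere, we conclude that
\[
\lambda_1(\bar\eta)\ge4\,\frac{(\min\psi)^5}{(\max\psi)^4}\ge2^{-5(1+1/\kappa)}\,\frac{k_0}3 .
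\]
For $c=10$ we have $\kappa=1/7$, and the factor is $2^{-40}$. This completes the proof of Theorem \ref{threshold}.

\end{document}
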